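# The Ward identities and BPZ equations of Liouville theory without fusion estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupiainen, Rhodes and Vargas proved that Liouville correlation functions on the sphere are $C^2$ and satisfy the first two conformal Ward identities and the level-two BPZ equations. We give a short proof, for all $\gamma\in(0,2)$ and all weights in the Seiberg range, which also gives $C^\infty$ regularity. It rests on a loop equation with a bounded kernel and on a sum rule for the total mass. No fusion estimates, singular integral operators or representation theory are needed.

## 1. Introduction

### 1.1 Setting

We follow [KRV, §2.1]. Fix $\gamma\in(0,2)$ and $\mu>0$, and put
$$Q=\tfrac2\gamma+\tfrac\gamma2,\qquad \Delta_\alpha=\tfrac\alpha2\big(Q-\tfrac\alpha2\big),\qquad c_L=1+6Q^2 .$$
We write $\partial$ for the holomorphic Wirtinger derivative and $dx$ for Lebesgue measure on $\mathbb C$. Let $\rho$ be a smooth radial probability density with compact support. After rescaling, we may assume that its support lies in the unit disc. Put $\rho_\epsilon=\epsilon^{-2}\rho(\cdot/\epsilon)$, and write $h_\epsilon=\rho_\epsilon*h$ for any other function or distribution $h$.

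Let $\hat g(x)=4(1+|x|^2)^{-2}$ and $\chi=\ln2-\frac12$. Let $X$ be the Gaussian free field with covariance
$$\mathcal G(x,y)=-\ln|x-y|-\tfrac14\ln\hat g(x)-\tfrac14\ln\hat g(y)+\chi ,$$
and let $\phi=X+\frac Q2\ln\hat g$. For a suitable constant $A=A(\rho)$, the measures $(A\delta)^{\gamma^2/2}e^{\gamma\phi_\delta}dx$ converge to the Gaussian multiplicative chaos $M$ with mean $e^{\gamma^2\chi/2}\hat g\,dx$. Put $V^\delta_\alpha(z)=(A\delta)^{\alpha^2/2}e^{\alpha(c+\phi_\delta(z))}$, where $c\in\mathbb R$.

A *configuration* $\mathbf z=(z_1,\dots,z_N)$ consists of distinct points carrying real weights $\alpha_k$ that satisfy the Seiberg bounds
$$\alpha_k<Q,\qquad s:=\frac1\gamma\Big(\sum_k\alpha_k-2Q\Big)>0 .$$
In $(\mathbf z,x)$ and $(\mathbf z,x,y)$, the appended points always have weight $\gamma$. These are again configurations, since $\gamma<Q$.

A *test function* is a complex-valued $f\in C_c^\infty(\mathbb C)$ with $\int f=0$. An *observable* $P$ is a polynomial in finitely many variables $\phi(f_i)$, where the $f_i$ are test functions. Its partial derivatives are denoted by $P_i$. Define
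$$\langle P\rangle^\delta(\mathbf z)=4e^{-2\chi Q^2}\int_{\mathbb R}e^{-2Qc}\,\mathbb E\Big[P\prod_kV^\delta_{\alpha_k}(z_k)\,e^{-\mu\int V^\delta_\gamma(x)dx}\Big]dc,\qquad G^\delta=\langle1\rangle^\delta .$$
The limits as $\delta\to0$ are written $\langle P\rangle=\langle P\rangle^0$ and $G=G^0$. Thus $\langle P\rangle(\mathbf z)$ is the quantity $\langle P\prod_kV_{\alpha_k}(z_k)\rangle$ of [KRV]. Its existence for $P\ne1$ is proved in §3.

We take as given only the construction of $G$ and two textbook facts about $M$.

* **Construction** ([DKRV], in the conventions of [KRV, §2.1]). The pointwise limit $G$ exists, lies in $(0,\infty)$, and is given by
$$G(\mathbf z)=\frac{4e^{-\chi\gamma^2s^2/2}\,\Gamma(s)}{\gamma\mu^s}\prod_{j<k}|z_j-z_k|^{-\alpha_j\alpha_k}\;\mathbb E\,Z(\mathbf z)^{-s},\tag{1}$$
where $Z(\mathbf z)=\int\prod_k\big(|x-z_k|\,\hat g(x)^{1/4}\big)^{-\gamma\alpha_k}M(dx)$.
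* **Girsanov's formula** [BP, RV]. For measurable $\Phi\ge0$,
$$\mathbb E\int\Phi(x,M)\,M(dx)=\int\mathbb E\,\Phi\big(x,e^{\gamma^2\mathcal G(x,\cdot)}M\big)\,e^{\gamma^2\chi/2}\hat g(x)\,dx .$$
* **Negative moments** [BP, RV]. The $M$-mass of a disc has finite negative moments of all orders.

### 1.2 The theorem

The regularized stress-energy tensor and the Ward operator are
$$T_\epsilon(w)=Q\,\partial^2\phi_\epsilon(w)-(\partial\phi_\epsilon(w))^2+\mathbb E(\partial X_\epsilon(w))^2,\qquad 
\mathcal W_w=\sum_k\Big(\frac{\Delta_{\alpha_k}}{(w-z_k)^2}+\frac{\partial_{z_k}}{w-z_k}\Big).$$

**Theorem.**

**(a)** $G$ is $C^\infty$ on the set of configurations with given weights.

**(b)** For distinct $w,\zeta,z_1,\dots,z_N$, the following limits exist and have the stated values:
$$\langle T(w)\rangle:=\lim_{\epsilon\to0}\langle T_\epsilon(w)\rangle=\mathcal W_wG,$$
$$\lim_{\epsilon'\to0}\lim_{\epsilon\to0}\langle T_\epsilon(w)T_{\epsilon'}(\zeta)\rangle=\frac{c_L/2}{(w-\zeta)^4}\,G+\Big(\frac2{(w-\zeta)^2}+\frac{\partial_\zeta}{w-\zeta}+\mathcal W_w\Big)\langle T(\zeta)\rangle .$$

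**(c)** Let $w$ carry a weight $\beta\in\{-\frac\gamma2,-\frac2\gamma\}$ with $\beta+\sum_k\alpha_k>2Q$. Then
$$\big(\beta^{-2}\partial_w^2+\mathcal W_w\big)\,G(w,\mathbf z)=0 .$$

### 1.3 Previous proofs

These identities were predicted in [BPZ]. With $C^2$ in place of $C^\infty$, the theorem is Theorems 2.1 and 2.2 of Kupiainen, Rhodes and Vargas [KRV]. Their proof uses *fusion estimates*, which bound $G$ when two or three points collide. It also uses bounds at infinity, Hölder estimates, and an analysis of Beurling-type singular integrals.

Oikarinen [O] proved $C^\infty$ regularity using a fusion estimate for many colliding pairs. Building on this and on the Beltrami equation, Kupiainen and Oikarinen [KO] obtained Ward identities with any number of insertions of $T$. They define $T$ by varying the metric, not as the limit of $T_\epsilon$.

Wu and Xu [WX] derived smoothness and BPZ equations of every level. Their proof uses Segal amplitudes, the Virasoro action on them, and the irreducibility theorem of Baverez and Wu [BW]. Extensions in other directions include [Z, CH, C]. Ang [A] proved a boundary BPZ equation using SLE.

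### 1.4 What is new

The contribution here is the proof. It replaces all the estimates above by three observations.

1. When all points move along one smooth vector field $u$, the singular kernel $1/(x-y)$ appears only in the bounded combination $(u(x)-u(y))/(x-y)$. Differentiating such kernels along vector fields produces sums of products of such kernels. Smoothness follows by induction.
2. The function $G(\mathbf z,\cdot)$ is positive, and its integral can be computed directly at $\delta=0$. The theorems of Scheffé and Dini then justify the limits for which fusion estimates were used.
3. The first Ward identity holds in the presence of any observable supported away from $w$. The second identity then reduces to the transformation rule of $T$.

The sum rule and the integration by parts formula of §2 appear in [KRV], as do a bounded-kernel formula for first derivatives and the resulting gradient bound. We prove all that we use. Our loop equation is the analogue of the Coulomb gas identity in [ZW] and [AHM, Proposition 2.1]. The view of $T$ as the generator of Lie derivatives comes from [BPZ, KM]. We do not revisit the applications of (c) to four-point functions given in [KRV].

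## 2. Two exact identities

Let $C_b^\infty$ be the space of smooth functions that are bounded together with all their derivatives. In a bound $|F|\le CG$, the constant may depend on the list of weights, but not on the positions of the points or on $\delta$.

**Lemma 1 (sum rule).** For all $\delta\ge0$, we have $\ \mu\int G^\delta(\mathbf z,x)\,dx=s\,G^\delta(\mathbf z)$.

*Proof.* For $\delta>0$, integrate over $c$ first. The identity reduces to $\Gamma(s+1)=s\Gamma(s)$.

For $\delta=0$, write $Z^{-s}=Z\cdot Z^{-s-1}$ and apply Girsanov's formula to the first factor. The shift turns $Z(\mathbf z)$ into $e^{\gamma^2\chi}\hat g(x)^{-\gamma^2/4}Z(\mathbf z,x)$. The total exponent of $\hat g(x)$ is $1-\frac\gamma4\sum\alpha_k+\frac{\gamma^2}4(s+1)=0$. Hence
$$\mathbb E\,Z(\mathbf z)^{-s}=e^{-\gamma^2\chi(s+1/2)}\int\prod_k|x-z_k|^{-\gamma\alpha_k}\;\mathbb E\,Z(\mathbf z,x)^{-s-1}\,dx .$$
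By (1), this is the claim. ∎

Let $F$ be a function on configurations that does not depend on the ordering of the weighted points. For a function $h$ and a symmetric kernel $K$, define
$$I_hF(\mathbf z)=\mu\int h(x)F(\mathbf z,x)\,dx,\qquad S_hF=\sum_k\alpha_kh(z_k)\,F-\gamma I_hF,$$
$$\begin{aligned}B_KF(\mathbf z)={}&\sum_{j\ne k}\alpha_j\alpha_kK(z_j,z_k)F(\mathbf z)-2\mu\gamma\sum_k\alpha_k\int K(z_k,x)F(\mathbf z,x)\,dx\\&+\mu^2\gamma^2\iint K(x,y)F(\mathbf z,x,y)\,dx\,dy .\end{aligned}$$
By Lemma 1, these operators preserve bounds of the form $|F|\le CG^\delta$ when $h$ and $K$ are bounded. Put $(g\odot h)(x,y)=\frac12\big(g(x)h(y)+h(x)g(y)\big)$. Expanding the definitions gives
$$S_gS_h=B_{g\odot h}+\sum_k\alpha_k^2\,g(z_k)h(z_k)-\gamma^2I_{gh}.\tag{2}$$

The *potential* of $\phi(f)$ is $Uf=-\ln|\cdot|*f$. It lies in $C_b^\infty$ because $\int f=0$. Let $D_hP=\sum_i(\int hf_i)P_i$ be the derivative of $P$ under the shift $\phi\mapsto\phi+th$.

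**Lemma 2 (integration by parts).** For $\delta>0$,
$$\langle\phi(f)P\rangle^\delta=S_{(Uf)_\delta}\langle P\rangle^\delta+\langle D_{Uf}P\rangle^\delta .\tag{3}$$
Consequently $|\langle P\rangle^\delta|\le C_PG^\delta$. Moreover, $\langle P\rangle^\delta$ is $C^1$ on $\mathbb C^N$, with $\partial_{z_k}\langle P\rangle^\delta=\alpha_k\langle\partial\phi_\delta(z_k)P\rangle^\delta$.

*Proof.* After integration over $c$, the quantity $\langle P\rangle^\delta$ is a constant times $\mathbb E[PY]$, where
$$Y=e^{\sum\alpha_k\phi_\delta(z_k)}\Big(\int e^{\gamma\phi_\delta}\Big)^{-s}.$$
The field $\phi_\delta$ is smooth and Gaussian. The last factor of $Y$ has all positive moments, by Jensen's inequality on a disc. The derivative of $\ln Y$ along a bounded shift of $\phi$ is bounded. These facts justify differentiation in $z_k$ and Gaussian integration by parts.

By linearity we may take $f$ real. With $m=\frac14\int f\ln\hat g$, we have
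$$\phi(f)=X(f)+2Qm,\qquad \mathbb E[X(f)X(x)]=Uf(x)-m .$$
So $\mathbb E[X(f)PY]$ is the expected derivative of $PY$ along $Uf-m$. The direction $Uf$ gives the right side of (3). The constant direction gives the factor $-m(\sum\alpha_k-\gamma s)=-2Qm$, which cancels the mean of $\phi(f)$. This proves (3), and the bound follows by induction on the degree of $P$. ∎

We also need some elementary facts about $\kappa(x)=1/x$. Averaging over circles gives
$$\kappa_\epsilon(x)=\frac1x\int_{|y|<|x|}\rho_\epsilon(y)\,dy=\epsilon^{-1}\kappa_1(x/\epsilon).$$
Thus $\kappa_\epsilon\in C_b^\infty$, $|\kappa_\epsilon|\le|\kappa|$, and $\kappa_\epsilon(x)=\kappa(x)$ for $|x|\ge\epsilon$. Furthermore,
$$|\kappa_\epsilon(x)|\le\frac C{\epsilon+|x|},\qquad \operatorname{Lip}\kappa_\epsilon\le\frac C{\epsilon^2},\qquad \partial^n\kappa_\epsilon(0)=0\quad(n\ge0).\tag{4}$$
The last property follows from $\kappa_\epsilon(e^{i\theta}x)=e^{-i\theta}\kappa_\epsilon(x)$. The same facts hold for $\kappa_{\epsilon\epsilon}=\rho_\epsilon*\kappa_\epsilon$, with radius $2\epsilon$.

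The potential of $\partial\phi_\epsilon(w)$ is $j=-\frac12\kappa_\epsilon(w-\cdot)$. Applying (4) to $\kappa_{\epsilon\epsilon}$ gives
$$D_j\,\partial^n\phi_\epsilon(w)=0\qquad(n\ge1).\tag{5}$$
For $n=1$ this says that $\mathbb E(\partial X_\epsilon)^2=0$. Hence $T_\epsilon=Q\partial^2\phi_\epsilon-(\partial\phi_\epsilon)^2$.

## 3. The loop equation

For $u\in C_b^\infty$, put
$$\nabla_u=\sum_ku(z_k)\,\partial_{z_k},\qquad [u](x,y)=\frac{u(x)-u(y)}{x-y}.$$

**Proposition 3.** For every observable $P$, the limit $\langle P\rangle$ exists, is $C^1$, and satisfies $|\langle P\rangle|\le C_PG$. Identity (3) holds at $\delta=0$, and
$$\nabla_u\langle P\rangle=-\big(\tfrac14B_{[u]}+I_{\partial u}\big)\langle P\rangle+\sum_iS_{u\,\partial Uf_i}\langle P_i\rangle .\tag{6}$$

*Proof.* **Step 1: the equation for $\delta>0$.** Let $F=\langle P\rangle^\delta$. By Lemma 2,
$$\begin{aligned}\partial_{z_k}F={}&-\frac{\alpha_k}2\sum_{j\neq k}\alpha_j\kappa_{\delta\delta}(z_k-z_j)F+\frac{\alpha_k\mu\gamma}2\int\kappa_{\delta\delta}(z_k-y)F(\mathbf z,y)\,dy\\&+\alpha_k\sum_i\partial(Uf_i)_\delta(z_k)\,\langle P_i\rangle^\delta .\end{aligned}$$
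The same formula computes $\partial_xF(\mathbf z,x)$. By Lemma 1, both $F(\mathbf z,x)$ and $\partial_xF(\mathbf z,x)$ are integrable in $x$. Therefore
$$0=-\mu\int\partial_x\big(u(x)F(\mathbf z,x)\big)\,dx .$$
Add this to $\nabla_uF$. Since $\kappa_{\delta\delta}$ is odd, the two terms belonging to each pair of points combine into the kernel
$$K^\delta(x,y)=\big(u(x)-u(y)\big)\,\kappa_{\delta\delta}(x-y).$$
For the double integral, this is symmetrization in $x$ and $y$. We obtain
$$\nabla_uF=-\big(\tfrac14B_{K^\delta}+I_{\partial u}\big)F+\sum_iS_{u\,\partial(Uf_i)_\delta}\langle P_i\rangle^\delta .\tag{7}$$
Here $|K^\delta|\le\operatorname{Lip}u$, and $K^\delta=[u]$ when $|x-y|\ge2\delta$.

**Step 2: local uniform convergence of $G^\delta$.** Take $P=1$, and take $u$ equal to $1$ near $z_k$ and to $0$ near the other points. By (7) and Lemma 1, $\partial_{z_k}\ln G^\delta$ is locally bounded on configurations, uniformly in $\delta$. So the real functions $\ln G^\delta$ are locally equi-Lipschitz. Hence $G^\delta\to G$ locally uniformly.

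**Step 3: the limit.** Call a family $(F^\delta)_{\delta\ge0}$ *good* if each $F^\delta$ is continuous on configurations, $|F^\delta|\le CG^\delta$, and $F^\delta\to F^0$ locally uniformly. We claim that the family $\int F^\delta(\mathbf z,x)\,dx$ is then also good.

Let $\mathbf z_n\to\mathbf z$, and let $\delta_n\ge0$ either be constant or tend to $0$. The positive functions $G^{\delta_n}(\mathbf z_n,\cdot)$ converge almost everywhere. By Lemma 1, their integrals converge to the integral of the limit. By Scheffé's lemma, they converge in $L^1$. They dominate $F^{\delta_n}(\mathbf z_n,\cdot)$ up to a constant, so these functions also converge in $L^1$. This proves the claim. The case $\delta_n=0$ of the argument shows:
$$F\text{ continuous and }|F|\le CG\quad\Longrightarrow\quad\int F(\mathbf z,x)\,dx\text{ is continuous.}\tag{8}$$

By (3) and induction on the degree, $\langle P\rangle^\delta$ extends to a good family, and (3) holds at $\delta=0$. The right side of (7) is then good as well. Applying this also to $\bar P$, we see that all first derivatives of $\langle P\rangle^\delta$ converge locally uniformly. This gives (6). ∎

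Taking $u=1$ and $P=1$ in (6) gives $\sum_k\partial_{z_k}G=0$. Since $G$ is real, it is translation invariant.

## 4. Smoothness

Regard $u\in C_c^\infty(\mathbb C)$ as a real vector field with flow $\psi_t$. Let
$$\mathcal L_u=\sum_k\big(u(z_k)\partial_{z_k}+\overline{u(z_k)}\,\partial_{\bar z_k}\big)$$
be the derivative along this flow. It acts on *all* points of a configuration, including appended ones.

Call $F$ *$n$-tame* if it is $C^n$ and $|\mathcal L_{u_1}\cdots\mathcal L_{u_m}F|\le C_{u_1,\dots,u_m}G$ for all $0\le m\le n$ and all $u_i\in C_c^\infty$. Two operations preserve this property.

**Multiplication by $h(z_j)$ or $[h](z_j,z_k)$, for $h\in C_b^\infty$.** These factors are bounded. The algebra they generate is stable under $\mathcal L_u$, because
$$\mathcal L_u[h]=[\mathcal L_uh]-[h]\,[u].$$

**Integration over an appended point.** By Lemma 1, (8) and induction, it suffices to show the following. If $F$ is $1$-tame, then $\Phi(\mathbf z)=\int F(\mathbf z,x)\,dx$ is $C^1$ and
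$$\mathcal L_u\Phi(\mathbf z)=\int\big(\mathcal L_uF(\mathbf z,x)+\operatorname{div}u(x)\,F(\mathbf z,x)\big)\,dx .\tag{9}$$
Call the right side $\Psi(\mathbf z)$. It is continuous by (8). A change of variables gives
$$\Phi(\psi_t\mathbf z)=\int F(\psi_t\mathbf z,\psi_tx)\,\operatorname{Jac}\psi_t(x)\,dx .$$
The flow keeps distinct points distinct, so the integrand is $C^1$ in $t$. Its derivative has $L^1$ norm at most $CG(\psi_t\mathbf z)$. By Fubini's theorem,
$$\Phi(\psi_t\mathbf z)-\Phi(\mathbf z)=\int_0^t\Psi(\psi_\tau\mathbf z)\,d\tau .$$
This proves (9). Taking $u$ equal to $1$ or $i$ near one point and to $0$ near the others shows that $\Phi$ has continuous partial derivatives.

**Proof of (a).** The function $G$ is $0$-tame and $C^1$. Suppose it is $n$-tame for all lists of weights. By (6),
$$\mathcal L_uG=-2\operatorname{Re}\big(\tfrac14B_{[u]}+I_{\partial u}\big)G .$$
The right side is built from $G$ by the two operations above, so it is $n$-tame. Hence $G$ is $(n+1)$-tame, and by induction it is smooth. ∎

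## 5. The first Ward identity

Fix $\mathbf z$ and a point $w\notin\mathbf z$. Let $\mathbb D_\epsilon$ be the closed disc of radius $\epsilon$ about $w$.

**Lemma 4 (small discs).** Let $F$ be continuous with $|F|\le CG$. As $\epsilon\to0$:

1. If $|h^\epsilon|\le C\epsilon^{-2}1_{\mathbb D_\epsilon}$ and $\int h^\epsilon\to0$, then $I_{h^\epsilon}F(\mathbf z)\to0$.
2. Every term of $B_{K^\epsilon}F(\mathbf z)$ tends to $0$, even with absolute values inside the integrals, provided that
$$|K^\epsilon(x,y)|\le C\,\frac{1_{\mathbb D_\epsilon}(x)+1_{\mathbb D_\epsilon}(y)}{\epsilon\,(\epsilon+|x-y|)} .\tag{10}$$

*Proof.* Part 1 follows from the continuity of $F(\mathbf z,\cdot)$ at $w$.

In part 2, the first sum vanishes for small $\epsilon$, and the single integrals are $O(\epsilon)$. The double integral is at most $C\sup_{\mathbb D_\epsilon}\omega^\epsilon$, where
$$\omega^\epsilon(x)=\int\frac{\epsilon}{\epsilon+|x-y|}\,G(\mathbf z,x,y)\,dy .$$
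By (8), $\omega^\epsilon$ is continuous near $w$. It decreases pointwise to $0$ as $\epsilon\downarrow0$. By Dini's theorem, the convergence is uniform near $w$. ∎

From now on $v(x)=1/(w-x)$, so that
$$v'=v^2,\qquad [v]=v\odot v .$$
For a test function $f$ vanishing near $w$, put $\tilde f=-\partial(vf)$. Then $U\tilde f(x)=\frac12\int\frac{v(y)f(y)}{x-y}\,dy$. Using $[v]=v\odot v$, we get, for two such functions $f$ and $g$,
$$U\tilde f=-v\Big(\partial Uf+\tfrac12\int vf\Big),\qquad \int g\,U\tilde f+\int f\,U\tilde g=-\tfrac12\int vf\int vg .\tag{11}$$
Let $\Lambda$ be the derivation on observables given by $\Lambda\phi=v\,\partial\phi+\frac Q2v'$. Explicitly,
$$\Lambda P=\sum_i\phi(\tilde f_i)P_i+\tfrac Q2D_{v'}P .$$

**Proposition 5.** If the test functions of $P$ vanish near $w$, then
$$\lim_{\epsilon\to0}\langle T_\epsilon(w)P\rangle=\mathcal W_w\langle P\rangle+\langle\Lambda P\rangle .\tag{12}$$
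For $P=1$, the derivatives $\partial_{z_k}$ and $\partial_w$ of $\langle T_\epsilon(w)\rangle$ also converge pointwise to those of $\mathcal W_wG$.

*Proof.* Take $\epsilon$ so small that $v_\epsilon=v$ near the $z_k$ and near the supports of the $f_i$. The potentials of $\partial\phi_\epsilon(w)$ and $\partial^2\phi_\epsilon(w)$ are $-\frac12v_\epsilon$ and $\frac12\partial v_\epsilon$. So (3) and (5) give
$$\langle T_\epsilon(w)P\rangle=\big(\tfrac Q2S_{\partial v_\epsilon}-\tfrac14S_{v_\epsilon}^2\big)\langle P\rangle-\tfrac12S_{v_\epsilon}\langle D_vP\rangle+\big\langle\big(\tfrac Q2D_{v'}-\tfrac14D_v^2\big)P\big\rangle .$$
By (2) and the relation $\frac{Q\gamma}2=1+\frac{\gamma^2}4$,
$$\tfrac Q2S_{\partial v_\epsilon}-\tfrac14S_{v_\epsilon}^2=\sum_k\Delta_{\alpha_k}v(z_k)^2-\big(\tfrac14B_{[v_\epsilon]}+I_{\partial v_\epsilon}\big)+R^\epsilon ,$$
where
$$R^\epsilon=\tfrac14B_{K^\epsilon}-\tfrac{\gamma^2}4I_{h^\epsilon},\qquad K^\epsilon=[v_\epsilon]-v_\epsilon\odot v_\epsilon,\qquad h^\epsilon=\partial v_\epsilon-v_\epsilon^2 .$$
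Now apply the loop equation (6) with $u=v_\epsilon$, and then the first identity in (11):
$$\langle T_\epsilon(w)P\rangle=\mathcal W_w\langle P\rangle+R^\epsilon\langle P\rangle+\sum_iS_{(v_\epsilon/v)U\tilde f_i}\langle P_i\rangle+\big\langle\big(\tfrac Q2D_{v'}-\tfrac14D_v^2\big)P\big\rangle .\tag{13}$$

The function $h^\epsilon$ is $O(\epsilon^{-2})$ and is supported in $\mathbb D_\epsilon$. A rotation by $\theta$ about $w$ multiplies it by $e^{-2i\theta}$, so $\int h^\epsilon=0$. The kernel $K^\epsilon$ vanishes unless $x$ or $y$ lies in $\mathbb D_\epsilon$, and it satisfies (10) by (4). By Lemma 4, $R^\epsilon\langle P\rangle\to0$.

Next, $v_\epsilon/v\to1$ boundedly. So the third term of (13) tends to $\sum_iS_{U\tilde f_i}\langle P_i\rangle$. The second identity in (11) gives $-\frac14D_v^2P=\sum_iD_{U\tilde f_i}P_i$. By (3), these two contributions add up to $\sum_i\langle\phi(\tilde f_i)P_i\rangle$. This proves (12).

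For $P=1$, equation (13) reads $\langle T_\epsilon(w)\rangle=\mathcal W_wG+R^\epsilon G$. For the $z_k$-derivatives, it suffices to show that $\mathcal L_uR^\epsilon G\to0$ for each $u\in C_c^\infty$ vanishing near $w$. By (9), for small $\epsilon$,
$$\mathcal L_uI_{h^\epsilon}G=I_{h^\epsilon}\mathcal L_uG,$$
and the integrands in $\mathcal L_uB_{K^\epsilon}G$ are bounded by $C(|K^\epsilon|+|\mathcal L_uK^\epsilon|)\,G$. The kernel $\mathcal L_uK^\epsilon$ vanishes unless one variable lies in $\mathbb D_\epsilon$ and the other in $\operatorname{supp}u$, and there it is $O(1/\epsilon)$. So it also satisfies (10), and Lemma 4 applies to all terms.

Finally, $\langle T_\epsilon(w)\rangle=(\frac Q2S_{\partial v_\epsilon}-\frac14S_{v_\epsilon}^2)G$ and $\mathcal W_wG$ are invariant under simultaneous translation of $w$ and $\mathbf z$. So $\partial_w=-\sum_k\partial_{z_k}$ on both. ∎

The case $P=1$ is the first identity in (b).

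## 6. The second Ward identity

By Proposition 5, the inner limit in (b) exists. After renaming $\epsilon'$ as $\epsilon$, it equals
$$\mathcal W_w\langle T_\epsilon(\zeta)\rangle+\langle\Lambda T_\epsilon(\zeta)\rangle .\tag{14}$$
Define two observables depending on $\zeta$:
$$J=\partial\phi_\epsilon(\zeta),\qquad r=(v\,\partial\phi)_\epsilon(\zeta)-v(\zeta)J .$$
Thus $r$ measures the failure of mollification to commute with multiplication by $v$. Since $v$ is holomorphic near $\zeta$,
$$\Lambda J=v\,\partial J+v'J+\tfrac Q2v''+\partial r ,$$
where everything is evaluated at $\zeta$. As $T_\epsilon=Q\,\partial J-J^2$, it follows that
$$\Lambda T_\epsilon=Q\,\partial\Lambda J-2J\,\Lambda J=v\,\partial T_\epsilon+2v'T_\epsilon+\tfrac{Q^2}2v'''+Q\,\partial^2r-2J\,\partial r .\tag{15}$$
The derivative $\partial_\zeta$ commutes with $\langle\cdot\rangle$ here. This follows from (3), because the potentials depend smoothly on $\zeta$ in the supremum norm.

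We shall show that
$$\langle\partial^2r\rangle\to0,\qquad\langle J\,\partial r\rangle\to-\tfrac14v(\zeta)^4\,G .\tag{16}$$
Since $v'''=6v^4$, equations (15) and (16) and Proposition 5 then show that (14) tends to
$$\big(\mathcal W_w+v(\zeta)\partial_\zeta+2v(\zeta)^2\big)\langle T(\zeta)\rangle+\big(3Q^2+\tfrac12\big)v(\zeta)^4\,G .$$
This is the second identity in (b).

*Proof of (16).* The potential of $r$ is
$$q(x)=\frac12\int\rho_\epsilon(\zeta-y)\,\frac{v(y)-v(\zeta)}{x-y}\,dy=b(\epsilon,\zeta,\xi),\qquad \xi=\frac{x-\zeta}\epsilon,$$
where
$$b(\epsilon,\zeta,\xi)=\frac{v(\zeta)}2\int\frac{\eta\,\rho(\eta)\,v(\zeta+\epsilon\eta)}{\xi-\eta}\,d\eta .$$
The function $b$ is smooth in all its variables, including at $\epsilon=0$. It vanishes for $|\xi|>1$ by the mean value property. At $\epsilon=0$ it is radial in $\xi$.

For small $\epsilon$, (3) gives
$$\langle r\rangle=S_qG=-\mu\gamma\,\epsilon^2\int b(\epsilon,\zeta,\xi)\,G(\mathbf z,\zeta+\epsilon\xi)\,d\xi .$$
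Since $G$ is smooth, $\langle\partial^2r\rangle=O(\epsilon^2)$.

The potentials of $J$ and $\partial r$ are
$$j(x)=\frac{\kappa_1(\xi)}{2\epsilon},\qquad p(x)=-\frac{\partial_\xi b(0,\zeta,\xi)}\epsilon+O(1),$$
and $p$ is supported in $|\xi|\le1$. By (3) and (2),
$$\langle J\,\partial r\rangle=B_{j\odot p}G-\gamma^2I_{jp}G+(D_j\partial r)\,G .$$
We apply Lemma 4 with centre $\zeta$. The kernel $j\odot p$ satisfies (10). The product $jp$ is $O(\epsilon^{-2})$, and a rotation by $\theta$ multiplies its leading term by $e^{-2i\theta}$. Hence $\int jp=O(\epsilon)$. So the first two terms tend to $0$.

For the last term, write $J=\phi(f)$. Then $\partial r=\phi(\tilde f)-v\,\partial J-v'J$. By (5) and (11),
$$D_j\partial r=\int\tilde f\,Uf=-\tfrac14\Big(\int vf\Big)^2=-\tfrac14v'(\zeta)^2=-\tfrac14v(\zeta)^4 .$$
This proves (16) and completes the proof of (b). ∎

## 7. The BPZ equations

Now $w$ is a point of the configuration, with weight $\beta<0$. We keep $v(x)=1/(w-x)$ and set $v(w)=0$. With this convention, the sums in $S_v$, $S_{v^2}$ and $B_{v\odot v}$ omit the point $w$.

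**Step 1: integrability.** Let $w$ and $x$ range over a closed disc containing no $z_k$. In (1), bound $Z(w,\mathbf z,x)$ from below by a constant times the $M$-mass of a fixed disc away from all the points. That mass has finite negative moments, so
$$G(w,\mathbf z,x)\le C|x-w|^{\gamma|\beta|}.\tag{17}$$
Together with Lemma 1, this shows that
$$\int|v(x)|^2\,G(w,\mathbf z,x)\,dx\quad\text{and}\quad\iint\big(|v(x)|^2+|v(y)|^2\big)\,G(w,\mathbf z,x,y)\,dx\,dy\tag{18}$$
are locally bounded in $w$. Indeed, by Lemma 1 the second integral is a constant multiple of the first.

**Step 2: two uses of the loop equation.** Apply (6) with $P=1$, first to $u=v_\epsilon$ and then to $u=\tau^\epsilon$, where
$$\tau^\epsilon(x)=1-(w-x)v_\epsilon(x).$$
We have $v_\epsilon(w)=0$ and $\tau^\epsilon(w)=1$. Outside $\mathbb D_\epsilon$, the two fields equal $v$ and $0$ respectively.

For $\epsilon\le1$, both fields have Lipschitz constant at most $C\epsilon^{-2}$, and $\epsilon^{-2}\le|v|^2$ on $\mathbb D_\epsilon\setminus\{w\}$. Hence, for both fields and all $x,y\ne w$,
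$$|\partial u(x)|\le C|v(x)|^2,\qquad|[u](x,y)|\le C\big(|v(x)|^2+|v(y)|^2\big).$$
The terms of $B_{[u]}$ that involve $w$ contribute $2\beta S_{[u](w,\cdot)}$, with $w$ omitted from the sum. Here
$$[v_\epsilon](w,\cdot)=-v\,v_\epsilon,\qquad[\tau^\epsilon](w,\cdot)=v_\epsilon .$$
By (18) and dominated convergence, letting $\epsilon\to0$ gives
$$\sum_kv(z_k)\,\partial_{z_k}G=\big(-\tfrac14B_{v\odot v}+\tfrac\beta2S_{v^2}-I_{v^2}\big)G,\tag{19}$$
$$\partial_wG=-\tfrac\beta2S_vG .\tag{20}$$

**Step 3: the second derivative.** Equation (20) also holds for the configuration $(w,\mathbf z,x)$. So for $w\ne x$,
$$\partial_w\big(v(x)G(w,\mathbf z,x)\big)=-v(x)^2G(w,\mathbf z,x)-\tfrac\beta2\,v(x)\,(S_vG)(w,\mathbf z,x).$$
By (18) and $2|v(x)v(y)|\le|v(x)|^2+|v(y)|^2$, the right side is jointly integrable for $x\in\mathbb C$ and $w$ in a small disc.

By (17), $v(x)G(w,\mathbf z,x)=o(|w-x|^{-1})$ as $w\to x$. So integration by parts in $w$ produces no boundary term at $w=x$. Thus, for almost every $x$, the identity holds in the sense of distributions in $w$. By Fubini's theorem we may differentiate (20) under the integral. This gives, for almost every $w$,
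$$\partial_w^2G=\big(\tfrac\beta2S_{v^2}+\tfrac{\beta^2}4S_v^2\big)G .\tag{21}$$

**Step 4: conclusion.** Divide (21) by $\beta^2$, add (19), and expand $S_v^2$ by (2). The terms $B_{v\odot v}$ cancel. Both values of $\beta$ satisfy $\beta+\beta^{-1}=-Q$, so
$$\begin{aligned}\Big(\beta^{-2}\partial_w^2+\sum_kv(z_k)\partial_{z_k}\Big)G
&=\Big(-\tfrac Q2S_{v^2}+\tfrac14\sum_k\alpha_k^2v(z_k)^2-\big(1+\tfrac{\gamma^2}4\big)I_{v^2}\Big)G\\
&=-\sum_k\Delta_{\alpha_k}v(z_k)^2\,G .\end{aligned}$$
The last step uses $\frac{Q\gamma}2=1+\frac{\gamma^2}4$. This is (c) for almost every $w$. By (a), it holds for every $w\notin\mathbf z$. ∎
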